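\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\KA}{K_{\mathrm{Ai}}}
\newcommand{\FG}{\mathrm{F}_{\mathrm{GUE}}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the Edgeworth-type expansion for the KPZ fixed point after a large height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
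We study the narrow-wedge KPZ fixed point conditioned to be very high at one space-time point. Nissim and Zhang proved that the height gained by a later time is asymptotically GUE Tracy--Widom distributed, with two correction terms given by derivatives of that distribution. We give a short proof of their theorem which needs no multi-time formula and no contour integrals. It applies the one-point formula of Matetski, Quastel and Remenik once to each of the two time intervals. The first application replaces the conditioned profile by a two-sided Brownian motion with a steep downward drift. The second expresses the correction terms through the probability that two Brownian motions meet.
\end{abstract}

\section{Introduction}

\subsection{Background on the KPZ fixed point and upper-tail conditioning.}

The equation of Kardar, Parisi and Zhang \cite{KPZ86} gives its name to a class of one-dimensional growth models that are expected to share a scaling limit. This limit, the KPZ fixed point, was constructed by Matetski, Quastel and Remenik \cite{MQR21}, who found a Fredholm determinant for its law at a single time. It can also be written in terms of the directed landscape \cite{DOV22,NQR20}. We denote by $\rH(x,\tau)$ the KPZ fixed point started from the narrow wedge at the origin. Its joint laws at different times are much more complicated. Formulas for them are due to Johansson and Rahman \cite{JR21} and to Liu \cite{Liu22}.

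Liu's formula has been the main tool for studying the fluctuations of $\rH$ when $\rH(x',\tau')$ is conditioned to be large. Before time $\tau'$, Liu and Wang \cite{LW24} found the minimum of two Brownian bridges. Near the high point, Liu and Zhang \cite{LZ25} found a new limiting field, and Liu, Liu and Ying \cite{LLY26} recently treated the edge of the affected region. After time $\tau'$, Nissim and Zhang \cite{NZ22} obtained the Tracy--Widom law together with two correction terms, resembling those of the Edgeworth expansion in the central limit theorem.

The only proof of this expansion that we know is the original one. It starts from the two-time formula, a double series of integrals over nested contours. The contours cross as they are moved to their saddle points, so a family of iterated residues has to be enumerated and bounded. In this paper we condition directly in the one-point formula. The determinant for the first time interval is then exponentially close to $1$, and the determinant for the second is a small, almost rank-one perturbation of the Tracy--Widom determinant.

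\subsection{Main result.}

Let $\FG$ be the GUE Tracy--Widom distribution function, and put
\[
\rF(h;x,\tau):=\prob(\rH(x,\tau)\le h)=\FG\big(\tau^{-1/3}h+\tau^{-4/3}x^2\big).
\]
Primes on $\rF$ denote derivatives in $h$.

\begin{thm}[Nissim--Zhang \cite{NZ22}]\label{thm:main}
Fix $x,x',h\in\R$ and $\tau,\tau'>0$. As $h'\to\infty$,
\begin{equation}\label{eq:main}
\begin{split}
&\prob\big(\rH(x+x',\tau+\tau')-\rH(x',\tau')\le h\ \big|\ \rH(x',\tau')=h'\big)\\
&\qquad=\rF(h;x,\tau)-\frac32\sqrt{\frac{\tau'}{h'}}\,\rF'(h;x,\tau)+\frac{\tau'}{h'}\,\rF''(h;x,\tau)+\bigO\big((h')^{-3/2}\big).
\end{split}
\end{equation}
The left side is the limit as $\epsilon\downarrow0$ of the probability conditioned on $|\rH(x',\tau')-h'|<\epsilon$, and this limit exists.
\end{thm}

\begin{rmk}
We quote two things about the KPZ fixed point: the basic properties of the directed landscape listed in Section~\ref{sec:prelim}, and the one-point formula, Proposition~\ref{prop:MQR}. No result of \cite{NZ22} is used. The proof also explains the constant $3/2$. It is the mean of the larger of two independent standard exponential variables, one for each side of the high point.
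\end{rmk}

\begin{rmk}
Several ingredients have precedents. The composition law of the landscape appears in \cite{NZ22} as a heuristic for the leading term. The tent shape of the conditioned profile was proved by Ganguly and Hegde \cite{GH22}. Its local limit, a Brownian motion with drift, is identified in \cite{LZ25}, where the observation is credited to Dauvergne. Densities were obtained by differentiating barrier determinants in \cite{MFQR13,CHHM23}. In the physics literature, de Nardis and Le Doussal \cite{dNLD17} computed the two-time tail by keeping only the first-order term for the earlier time interval, and Le Doussal \cite{LD17} checked this against a variational problem for the Airy process plus Brownian motion. Both use the replica method. Finally, the law expanded in Lemma~\ref{lm:expand} is known in closed form \cite{BR00,CLW16}, although we do not need that formula.
\end{rmk}

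\section{Preliminaries}\label{sec:prelim}

Brownian motions start at $0$ and have variance $2y$ at time $y$. If $\beta$ is such a motion, then
\begin{equation}\label{eq:sup}
\prob\Big(\sup_{y\ge0}\,(\beta(y)-\gamma y)\ge t\Big)=e^{-\gamma t},\qquad \gamma>0,\ t\ge0.
\end{equation}
For a stopping time $\sigma$, the Cameron--Martin formula says that the weight $e^{-w\beta(\sigma)-w^2\sigma}$ on $\{\sigma<\infty\}$ gives $\beta$ the drift $-2w$. We also use
\begin{equation}\label{eq:airy}
\Ai(z)=\frac{e^{-\frac23z^{3/2}}}{2\sqrt\pi\,z^{1/4}}\big(1+\bigO(z^{-3/2})\big),\qquad z\to\infty.
\end{equation}
Constants $C$, and those implicit in $\bigO(\cdot)$, may depend on $x,x',\tau,\tau',h$.

Let $\cA$ be the Airy$_2$ process, which is stationary and has marginal $\FG$. We call $\cA(y)-y^2$ the parabolic Airy process. The directed landscape $\cL$ has the following properties \cite{DOV22,NQR20}.
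\begin{itemize}
\item The KPZ fixed point from initial data $\mathfrak h_0$ is $\sup_y\{\mathfrak h_0(y)+\cL(y,0;x,\tau)\}$. In particular, $\rH(x,\tau)=\cL(0,0;x,\tau)$.
\item For $0<s<t$, we have $\cL(0,0;x,t)=\max_y\{\cL(0,0;y,s)+\cL(y,s;x,t)\}$, and the two processes inside the maximum are independent.
\item As processes in $y$, both $\cL(z,s;y,s+t)$ and $\cL(y,s;z,s+t)$ have the law of $t^{1/3}\cA(t^{-2/3}y)-(y-z)^2/t$.
\item For $k>0$, the field $k\rH(x/k^2,\tau/k^3)$ has the same law as $\rH$.
\end{itemize}

Divide heights by $k$, positions by $k^2$ and times by $k^3$. This changes neither the left side of \eqref{eq:main} nor the three explicit terms on the right. So \emph{we assume from now on that $\tau'=1$}. Set
\[
L=h'+x'^2,\qquad \kappa=\tau^{1/3},\qquad \xi=(h+x^2/\tau)/\kappa,\qquad \theta=\kappa(x'-x/\tau).
\]
There are independent parabolic Airy processes $\cP$ and $\cQ$ such that
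\[
\rH(x'+y,1)=\cP(y)-2x'y-x'^2,\qquad
\cL(x'+y,1;x'+x,1+\tau)=\kappa\cQ(y/\kappa^2)+\frac{2xy-x^2}{\tau}.
\]
Define a random function $g$, independent of $\cP$, by
\begin{equation}\label{eq:g}
g(\kappa^2s)=\kappa\big(\xi+2\theta s-\cQ(s)\big),\qquad s\in\R.
\end{equation}
By the composition law, the left side of \eqref{eq:main} is
\begin{equation}\label{eq:reduce}
\prob\big(\cP-\cP(0)\le g\ \big|\ \cP(0)=L\big).
\end{equation}
Here and below, an inequality between functions is required to hold on all of $\R$.

\subsection{Explicit formula for barrier probabilities.}

Operators act on $L^2(m,\infty)$, with norm $\|\cdot\|$ and trace norm $\|\cdot\|_1$. The operator $f_1\otimes f_2$ has kernel $f_1(\lambda)f_2(\lambda')$. Define
\[
\psi(y,z)=e^{-\frac23y^3-yz}\,\Ai(z+y^2),\qquad A_v(\lambda)=\Ai(\lambda+v),\qquad \KA=\int_0^\infty A_v\otimes A_v\dd v .
\]
Thus $\FG(m)=\det(I-\KA)_{L^2(m,\infty)}$. Since $\Ai$ and its derivatives decay faster than any exponential, for each $m_0\in\R$ we have
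\begin{equation}\label{eq:psi}
|\psi|+|\partial_y\psi|+|\partial_z^2\psi|\le C_{m_0}e^{-y-z},\qquad y\ge0,\ z\ge m_0.
\end{equation}

A \emph{barrier} is a lower semicontinuous function $G:\R\to\R$ that is bounded below. For independent Brownian motions $W_\pm$ and $v<G(0)$, let
\[
\sigma_\pm=\inf\{y\ge0:\ v+W_\pm(y)\ge G(\pm y)\},\qquad
S_v^\pm(\lambda)=\EE\big[\psi\big(\sigma_\pm,\lambda+v+W_\pm(\sigma_\pm)\big);\ \sigma_\pm<\infty\big].
\]

\begin{prop}[\cite{MQR21}]\label{prop:MQR}
For every barrier $G$ and every $m\in\R$,
\[
\prob(\cP\le m+G)=\det(I-K_G)_{L^2(m,\infty)},
\]
where
\[
K_G=\int_{G(0)}^\infty A_v\otimes A_v\dd v+\Delta_G,\qquad
\Delta_G=\int_{-\infty}^{G(0)}\big(S_v^-\otimes A_v+A_v\otimes S_v^+-S_v^-\otimes S_v^+\big)\dd v.
\]
\end{prop}

This is the distribution function at $(0,1)$ of the KPZ fixed point with initial data $-G$. The kernel is \cite[(4.2)]{MQR21} with the Brownian motions reflected; it is also displayed in \cite[Section 1.1]{QR22} and goes back to \cite{QR19}. The next lemma lists some routine consequences, which are proved in the Appendix.

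\begin{lm}\label{lm:routine}
\begin{enumerate}
\item[(a)] Let $G$ be a barrier with $G(0)=0$ and $G\ge-b$. The integrals defining $K_G$ converge in trace norm for every $m$. If $m\ge b$, then $\|K_G\|_1\le C(1+b)^2e^{b-m}$ with an absolute constant $C$.
\item[(b)] $\prob(\sup\cP>m)\le Ce^{-m}$.
\item[(c)] For $\gamma\ge1$ and $t\ge0$, we have $\prob\big(\cP(0)\le\xi,\ \sup_y(\cP(y)-\gamma|y|)>\xi+t\big)\le Ce^{-\gamma t}$.
\end{enumerate}
\end{lm}

The restriction of a trace class operator to $(m,\infty)$ depends continuously on $m$ in trace norm. Hence our determinants are continuous in $m$. In particular, Proposition~\ref{prop:MQR} also holds with the strict inequality $\cP<m+G$.

\subsection{Explicit formula for the conditional distribution.}

To condition on $\cP(0)$, we lower the barrier at the origin only. This perturbs the kernel in a rank-one direction. For a continuous barrier $f$ and $u<f(0)$, let $f^u$ equal $u$ at the origin and $f$ elsewhere. Put $\phi_v^\pm=A_v-S_v^\pm$, with $S_v^\pm$ computed for $f$.

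\begin{prop}\label{prop:cond}
Let $f$ be a continuous barrier with $f(0)>0$. The limit
\[
p_L(f)=\lim_{\epsilon\downarrow0}\prob\big(\cP-\cP(0)\le f\ \big|\ |\cP(0)-L|<\epsilon\big)
\]
exists for every $L$. If $I-K_{f^0}$ is invertible on $L^2(L,\infty)$, then on that space
\begin{equation}\label{eq:cond}
p_L(f)=\frac{\det(I-K_{f^0})\,\langle\phi_0^+,(I-K_{f^0})^{-1}\phi_0^-\rangle}{\det(I-\KA)\,\langle\Ai,(I-\KA)^{-1}\Ai\rangle}.
\end{equation}
\end{prop}

\begin{proof}
For $v<u$, the barriers $f$ and $f^u$ have the same hitting times. Therefore
\[
K_{f^u}=K_{f^0}-\int_0^u\phi_v^-\otimes\phi_v^+\dd v.
\]
The maps $v\mapsto\phi_v^\pm\in L^2(m,\infty)$ are continuous on $v<f(0)$. Indeed, the random function averaged in $S_v^\pm$ has uniformly bounded norm by \eqref{eq:psi}. Moreover, paths started from $v$ and $v'$ can be coupled to coalesce before either reaches $f$, with probability tending to $1$ as $v'\to v$.

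A determinant is affine along a rank-one direction. So Proposition~\ref{prop:MQR} gives
\[
J(m,u):=\partial_u\prob\big(\cP\le m+f,\ \cP(0)\le m+u\big)=\det(I-K_{f^u}+\phi_u^-\otimes\phi_u^+)-\det(I-K_{f^u})
\]
on $L^2(m,\infty)$, and $J$ is jointly continuous. For $2\epsilon<f(0)$,
\[
\int_0^{2\epsilon}J(L-\epsilon,u)\dd u\le\prob\big(\cP-\cP(0)\le f,\ |\cP(0)-L|<\epsilon\big)\le\int_{-2\epsilon}^0J(L+\epsilon,u)\dd u.
\]
Hence $p_L(f)=J(L,0)/\FG'(L)$. When the inverse exists, $J(L,0)$ is the numerator of \eqref{eq:cond}. The same rank-one differentiation shows that the denominator is $\FG'(L)$, which is positive.
\end{proof}

If $f(0)<0$, the event is empty and $p_L(f)=0$. We now return to the random function $g$. By stationarity, $\sup_s(\cQ(s)-2\theta s)$ has the law of $\theta^2+\sup\cP$. So Lemma~\ref{lm:routine}(b) gives
\begin{equation}\label{eq:inf}
\prob(\inf g<-t)\le Ce^{-t/\kappa}.
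\end{equation}
Almost surely, then, $g$ is a continuous barrier with $g(0)\ne0$. By bounded convergence, the limit defining \eqref{eq:reduce} exists and equals $\EE[p_L(g)]$.

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Outline}

Let $B$ be a two-sided Brownian motion independent of $g$, and put
\[
X_a(y)=B(y)-2a|y|,\qquad \Phi(a)=\prob(X_a<g).
\]
The first lemma says that the conditioned profile $\cP-\cP(0)$ may be replaced by $X_a$, with $a$ close to $\sqrt L$. Its proof is in Section~\ref{sec:compare}. The second lemma expands $\Phi$, and we prove it in this section.

\begin{lm}\label{lm:compare}
Let $\mu_L$ be the probability measure on $(L,\infty)$ with density proportional to $\Ai(\lambda)^2$. As $L\to\infty$,
\[
\EE[p_L(g)]=\int\Phi(\sqrt\lambda)\,\mu_L(\mathrm d\lambda)+\bigO(L^{-3/2}).
\]
\end{lm}

\begin{lm}\label{lm:expand}
As $a\to\infty$,
\[
\Phi(a)=\rF(h;x,\tau)-\frac3{2a}\rF'(h;x,\tau)+\frac1{a^2}\rF''(h;x,\tau)+\bigO(a^{-3}).
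\]
\end{lm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:airy}, $\Ai(\lambda+t)\le Ce^{-t}\Ai(\lambda)$ for $\lambda\ge1$ and $t\ge0$. Hence $\mu_L(L+t,\infty)\le Ce^{-2t}$. Since $L=h'+x'^2$, it follows that $\int(\lambda-h')\,\mu_L(\mathrm d\lambda)=\bigO(1)$. Therefore
\[
\int\lambda^{-k/2}\,\mu_L(\mathrm d\lambda)=(h')^{-k/2}+\bigO\big((h')^{-3/2}\big),\qquad k=1,2,3.
\]
Inserting Lemma~\ref{lm:expand} into Lemma~\ref{lm:compare} gives \eqref{eq:main} for $\tau'=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:expand}]
Put $\alpha=\kappa a$ and $\alpha_\pm=\alpha\pm\theta$, and take $a$ so large that $2\alpha_\pm\ge\frac32\alpha$. By \eqref{eq:g} and Brownian scaling, $X_a<g$ is the event $\cQ<\xi+G$, where
\[
G(\pm y)=2\alpha_\pm y+B_\pm(y),\qquad y\ge0,
\]
and $B_\pm$ are independent Brownian motions, independent of $\cQ$. Proposition~\ref{prop:MQR} gives
\begin{equation}\label{eq:Phi}
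\Phi(a)=\EE\det(I-\KA-\Delta_G)_{L^2(\xi,\infty)}.
\end{equation}
We work on $L^2(\xi,\infty)$ and write $A=\Ai$. Let $F,F',F''$ be the values at $\xi$ of $\FG$ and its first two derivatives.

\medskip\noindent\textbf{\textit{Step 1: Perturbing the Tracy--Widom determinant.}}
Suppose that, as $\delta\to0$,
\begin{equation}\label{eq:form}
\begin{gathered}
\Delta=c_0\,A\otimes A+c_1\,A'\otimes A+c_2\,A\otimes A'+R,\\
c_0=\bigO(\delta),\qquad c_1,c_2=\bigO(\delta^2),\qquad \|R\|_1=\bigO(\delta^3).
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{eq:pert}
\det(I-\KA-\Delta)=F-c_0F'-\tfrac12(c_1+c_2)F''+\bigO(\delta^3).
\end{equation}
Let $U=(I-\KA)^{-1}$, which is self-adjoint, and let $T=U\Delta$. The left side of \eqref{eq:pert} is $F\det(I-T)$, and
\[
\det(I-T)=1-\tr T+\tfrac12\big((\tr T)^2-\tr T^2\big)+\bigO(\delta^3).
\]
The quadratic term vanishes on rank-one operators, and $T$ is within $\bigO(\delta^2)$ of a rank-one operator of norm $\bigO(\delta)$. So the quadratic term is $\bigO(\delta^3)$, and
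\[
\det(I-\KA-\Delta)=F-c_0F\langle A,UA\rangle-(c_1+c_2)F\langle A',UA\rangle+\bigO(\delta^3).
\]
To identify the two inner products, take $\Delta=\int_{-\delta}^0A_v\otimes A_v\dd v$. Then $c_0=\delta$ and $c_1=c_2=-\delta^2/2$, and the determinant is $\FG(\xi-\delta)$. Comparing Taylor coefficients gives $F\langle A,UA\rangle=F'$ and $F\langle A',UA\rangle=F''/2$. This proves \eqref{eq:pert}.

\medskip\noindent\textbf{\textit{Step 2: The operator $\Delta_G$ has the form \eqref{eq:form}.}}
Let $\EE_W$ denote expectation over the motions $W_\pm$ in the definition of $S_v^\pm$, with $G$ fixed. Put
\[
Z=\frac1\alpha+\max_{\beta\in\{B_\pm,W_\pm\}}\ \sup_{y\ge0}\Big(|\beta(y)|-\frac{\alpha y}4\Big),\qquad \delta=(\EE_WZ^5)^{1/5}.
\]
By \eqref{eq:sup}, $\alpha Z$ has an exponential tail uniformly in $\alpha$, so $\EE\delta^3=\bigO(\alpha^{-3})$. Also $G\ge-Z$ for every value of $W_\pm$, so $G\ge-\delta$.

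For $v<0$, let $\chi_\pm=\mathbf 1\{\sigma_\pm<\infty\}$. On this event put $z_\pm=v+W_\pm(\sigma_\pm)=G(\pm\sigma_\pm)$ and $\psi_\pm=\psi(\sigma_\pm,\cdot+z_\pm)$. Off it, set $z_\pm=0$ and $\psi_\pm=0$. When $\chi_\pm=1$,
\[
|v|+2\alpha_\pm\sigma_\pm=W_\pm(\sigma_\pm)-B_\pm(\sigma_\pm)\le2Z+\tfrac12\alpha\sigma_\pm .
\]
Thus $|v|+\alpha\sigma_\pm\le2Z$, and consequently
\begin{equation}\label{eq:small}
|v|\le2Z,\qquad \sigma_\pm\le2Z^2,\qquad |z_\pm|\le3Z .
\end{equation}

Suppose that $\delta\le1$, so that $z_\pm\ge-1$. Taylor's formula and \eqref{eq:psi} give
\[
\|\psi(y,\cdot+z)-A-zA'\|\le C(y+z^2)\quad(y\ge0,\ z\ge-1),\qquad \|A_v-A-vA'\|\le Cv^2\quad(v\le0).
\]
For $v<-1$, the second bound follows instead from $\|A_v\|\le C(1+|v|)$. Now
\[
\Delta_G=\EE_W\int_{-\infty}^0\big(\psi_-\otimes A_v+A_v\otimes\psi_+-\psi_-\otimes\psi_+\big)\dd v.
\]
By \eqref{eq:small}, the integrand vanishes for $|v|>2Z$. Substituting the two Taylor expansions in it costs $\bigO(Z^2+Z^4)$ in trace norm. We obtain \eqref{eq:form} with $\|R\|_1\le C\,\EE_W[Z^3+Z^5]\le C\delta^3$ and
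\begin{align*}
c_0&=\int_{-\infty}^0\EE_W[\chi_-+\chi_+-\chi_-\chi_+]\dd v,\\
c_1&=\int_{-\infty}^0\EE_W[z_-(1-\chi_+)+v\chi_+]\dd v,\qquad
c_2=\int_{-\infty}^0\EE_W[z_+(1-\chi_-)+v\chi_-]\dd v.
\end{align*}
By \eqref{eq:small}, these coefficients satisfy $|c_0|\le C\delta$ and $|c_1|,|c_2|\le C\delta^2$ for every value of $\delta$.

Step 1 therefore gives \eqref{eq:pert} for $\Delta=\Delta_G$ whenever $\delta$ is below a fixed constant. Above that constant, \eqref{eq:pert} is trivial, because its left side is a probability. Taking expectations in \eqref{eq:Phi},
\begin{equation}\label{eq:mean}
\Phi(a)=F-\EE[c_0]\,F'-\tfrac12\EE[c_1+c_2]\,F''+\bigO(\alpha^{-3}).
\end{equation}

\medskip\noindent\textbf{\textit{Step 3: The means.}}
The gap $G(\pm y)-v-W_\pm(y)$ starts at $|v|$ and has drift $2\alpha_\pm$ and variance $4y$. If $W_\pm$ is given the drift $-2w$, with $w>-\alpha_\pm$, then by \eqref{eq:sup} the gap closes with probability $e^{(\alpha_\pm+w)v}$. Since $W_\pm(\sigma_\pm)=z_\pm-v$, the Cameron--Martin formula gives
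\[
\EE\big[e^{-wz_\pm-w^2\sigma_\pm};\ \sigma_\pm<\infty\big]=e^{\alpha_\pm v}.
\]
Setting $w=0$ gives $\EE\chi_\pm=e^{\alpha_\pm v}$. Differentiating at $w=0$, which \eqref{eq:small} justifies, gives $\EE z_\pm=0$. The variables indexed by $+$ are independent of those indexed by $-$. Hence
\begin{align*}
\EE[c_0]&=\frac1{\alpha_+}+\frac1{\alpha_-}-\frac1{\alpha_++\alpha_-}=\frac3{2\alpha}+\bigO(\alpha^{-3}),\\
\EE[c_1+c_2]&=-\frac1{\alpha_+^2}-\frac1{\alpha_-^2}=-\frac2{\alpha^2}+\bigO(\alpha^{-3}).
\end{align*}
Insert these in \eqref{eq:mean}. The lemma follows because $\alpha^{-k}\FG^{(k)}(\xi)=a^{-k}\rF^{(k)}(h;x,\tau)$.
\end{proof}

\section{Proof of Lemma \ref{lm:compare}}\label{sec:compare}

We show that $\psi(y,a^2+z)/\Ai(a^2)$ is close to the Cameron--Martin weight $e^{-az-a^2y}$ at the points where the barrier is likely to be hit. Throughout this section, $a$ and $L$ are large.

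\subsection{Estimates on the Airy function.}

\begin{lm}\label{lm:ratio}
Let $r_a(y,z)=e^{az+a^2y}\,\psi(y,a^2+z)/\Ai(a^2)$. For $y\ge0$ and $z\ge-a^2/2$,
\[
0<r_a(y,z)\le C,\qquad |r_a(y,z)-1|\le C\Big(a^{-3}+\frac{z^2+a^2y^2}{a}\Big).
\]
\end{lm}

\begin{proof}
Put $\omega=\sqrt{a^2+z+y^2}$, so that $\omega\ge\max(y,a/\sqrt2)$. By \eqref{eq:airy},
\[
r_a(y,z)=\sqrt{a/\omega}\;e^{E}\big(1+\bigO(a^{-3})\big),
\]
where
\[
E=(a-y)z+\tfrac23(a^3-y^3-\omega^3)=-\tfrac13(\omega+y-a)^2(2\omega+a-y).
\]
The factorization is checked by substituting $z=\omega^2-a^2-y^2$. Since $E\le0$, the first bound follows.

Let $D=z^2+a^2y^2$. If $D\ge a$, the first bound implies the second. If $D\le a$, then $y\le\sqrt D/a\le1$ and $|\omega-a|\le(|z|+y^2)/a\le2\sqrt D/a$. Hence $E=\bigO(D/a)$ and $\sqrt{a/\omega}=1+\bigO(\sqrt D/a^2)$. Finally, $\sqrt D/a^2\le a^{-3}+D/a$.
\end{proof}

\subsection{Estimates on hitting times.}

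Let $\rho_\pm=\inf\{y\ge0:X_a(\pm y)\ge g(\pm y)\}$. Put $D_\pm=X_a(\pm\rho_\pm)^2+a^2\rho_\pm^2$ if $\rho_\pm<\infty$, and $D_\pm=0$ otherwise.

\begin{lm}\label{lm:hit}
$\EE[D_\pm;\ g(0)>0]\le Ca^{-2}$.
\end{lm}

\begin{proof}
Let $N=\sup_y(-g(y)-a|y|)^+$ and $Y=\sup_y(|B(y)|-a|y|/2)$. If $\rho_\pm<\infty$, then
\[
-N-a\rho_\pm\le g(\pm\rho_\pm)\le X_a(\pm\rho_\pm)\le Y-\tfrac32a\rho_\pm .
\]
So $a\rho_\pm\le2(N+Y)$ and $|X_a(\pm\rho_\pm)|\le Y+\frac52a\rho_\pm\le6(N+Y)$. Thus $D_\pm\le C(N^2+Y^2)$.

By \eqref{eq:sup}, $\prob(Y>t)\le4e^{-at/2}$. Next suppose that $g(0)>0$ and $N>t$. By \eqref{eq:g}, for $\kappa a\ge4|\theta|$ this forces
\[
\cQ(0)<\xi,\qquad \sup_s\big(\cQ(s)-\tfrac12\kappa a|s|\big)>\xi+t/\kappa .
\]
By Lemma~\ref{lm:routine}(c), this has probability at most $Ce^{-at/2}$. Integrating the two tail bounds proves the lemma.
\end{proof}

\subsection{Estimates on the conditional probability.}

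Let $\EE_B$ and $\prob_B$ refer to $B$, with $g$ fixed, and put $\pi_\pm(a)=\prob_B(\rho_\pm=\infty)$. The two halves of $B$ are independent, so $\Phi(a)=\EE[\pi_+(a)\pi_-(a)]$.

Let $\Omega_L$ be the event that $g(0)>0$ and $g\ge-L/2$. Fix $g$ in this event, and take $f=g$ in Proposition~\ref{prop:cond}. For $\lambda=a^2\ge L$, the Cameron--Martin formula gives
\[
q_\pm(\lambda):=\frac{\phi_0^\pm(\lambda)}{\Ai(\lambda)}=1-\EE_B\big[r_a\big(\rho_\pm,X_a(\pm\rho_\pm)\big);\ \rho_\pm<\infty\big].
\]
Here $X_a(\pm\rho_\pm)=g(\pm\rho_\pm)\ge-a^2/2$. So Lemma~\ref{lm:ratio} yields
\begin{equation}\label{eq:q}
|q_\pm(\lambda)|\le C,\qquad |q_\pm(\lambda)-\pi_\pm(a)|\le C\big(a^{-3}+a^{-1}\EE_BD_\pm\big).
\end{equation}
In particular, $\|\phi_0^\pm\|\le C\|\Ai\|$ in $L^2(L,\infty)$. On this space, $\|K_{g^0}\|_1=\bigO(e^{-L/4})$ by Lemma~\ref{lm:routine}(a) with $b=L/2$, and also $\|\KA\|_1=\bigO(e^{-L/4})$. We may therefore drop the determinants and inverses in \eqref{eq:cond}. Uniformly on $\Omega_L$,
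\[
p_L(g)=\frac{\langle\phi_0^+,\phi_0^-\rangle}{\|\Ai\|^2}+\bigO(e^{-L/4})=\int q_+q_-\dd\mu_L+\bigO(e^{-L/4}).
\]
Take expectations, and use \eqref{eq:q} and Lemma~\ref{lm:hit}. Since $a^{-3}\le L^{-3/2}$, we get
\[
\EE[p_L(g);\ \Omega_L]=\int\EE\big[\pi_+(\sqrt\lambda)\,\pi_-(\sqrt\lambda);\ \Omega_L\big]\,\mu_L(\mathrm d\lambda)+\bigO(L^{-3/2}).
\]
It remains to remove $\Omega_L$ from both sides. The quantities $p_L(g)$ and $\pi_+\pi_-$ lie in $[0,1]$, and both vanish when $g(0)<0$. The rest of the complement of $\Omega_L$ has probability $\bigO(e^{-L/(2\kappa)})$ by \eqref{eq:inf}. This proves Lemma~\ref{lm:compare}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lm:routine}}

Let $G(0)=0$ and $G\ge-b$, so that $K_G=\KA+\Delta_G$. Suppose that $m-b\ge m_0$; the constants below depend only on $m_0$. At a hitting time the path is at height at least $-b$. So \eqref{eq:psi} gives $\|S_v^\pm\|\le Ce^{b-m}\,\EE e^{-\sigma_\pm}$, where $e^{-\infty}=0$. We also have $\|\KA\|_1\le Ce^{-2m}$, and $\|A_v\|\le C(1+|v|)$ for $v\le0$ because $\Ai$ is bounded. Hence
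\begin{equation}\label{eq:Delta}
\|\Delta_G\|_1\le Ce^{b-m}\int_{-\infty}^0(1+|v|)\,\EE\big[e^{-\sigma_-}+e^{-\sigma_+}\big]\dd v.
\end{equation}
We will combine this with the standard inequality \cite[Chapter 3]{Sim05}
\begin{equation}\label{eq:lip}
|\det(I-K)-\det(I-K')|\le\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1}.
\end{equation}

(a) The path must rise by $(|v|-b)^+$ before it can reach $G$. Optional stopping for the martingale $e^{W_\pm(y)-y}$ gives $\EE e^{-\sigma_\pm}\le e^{-(|v|-b)^+}$. So the integral in \eqref{eq:Delta} is at most $C(1+b)^2$. This proves convergence for every $m$, and the choice $m_0=0$ gives the stated bound.

(b) For $m\ge0$, apply (a) to $G\equiv0$ and use \eqref{eq:lip} with $K'=0$. For $m<0$ the claim is trivial.

(c) Take $G(0)=0$ and $G(y)=t+\gamma|y|$ for $y\ne0$. By Proposition~\ref{prop:MQR}, the probability in question is $\det(I-\KA)-\det(I-\KA-\Delta_G)$ on $L^2(\xi,\infty)$. By \eqref{eq:sup}, $\EE e^{-\sigma_\pm}\le\prob(\sigma_\pm<\infty)=e^{-\gamma(t+|v|)}$. So \eqref{eq:Delta} with $b=0$ gives $\|\Delta_G\|_1\le Ce^{-\gamma t}$, and \eqref{eq:lip} completes the proof. \qed

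\end{document}
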